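# The Optimal Feedback–Reliability Tradeoff of Relay Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the minimum symbol error rate (SER) of a network of $R$ parallel amplify-and-forward relays depends on the number of feedback bits. The main result is a coding theorem. With $R$ statistically identical relays, first-hop signal-to-noise ratio $P$, and $b$ nats of feedback per relay, the minimum SER is $(1+P)^{-R}e^{R\Lambda(P,b)+o(R)}$. The error term is uniform for $P$ bounded away from zero, and $\Lambda$ has a single-letter formula. We obtain the formula both for the standard relay normalization and for the best choice among all local gain laws. At high rates, the best gain laws match a co-located antenna array, while the standard normalization wastes between 0.5 and 1.3 bits per relay.

For a fixed number of relays, the relative excess SER of the best $B$-bit codebook is of exact order $2^{-B/(R-1)}$, uniformly in $P\ge1$. Finite power-independent codebooks instead have an array gain floor, which we give in closed form. Finally, we find the diversity of every power-independent codebook and settle two conjectures of Koyuncu and Jafarkhani.

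## I. Introduction

Amplify-and-forward (AF) relays can combine their signals coherently at a receiver if they are told which gains and phases to use. The optimal choice under perfect channel state information (CSI) is known [2]. With limited feedback, the receiver can only name one of $2^B$ vectors in a codebook. The basic question is how small the SER can be made with $B$ bits.

For $R$ co-located antennas, this question is well understood. The quantization loss decays as $2^{-B/(R-1)}$ [7], [8], and in a large array the best codebook retains a fraction $1-2^{-B/R}$ of the signal-to-noise ratio (SNR) [9]. These results use unitary invariance, which relay networks lack because relays amplify their own noise [1], [4].

For relay networks, single-relay selection (SRS) achieves the full diversity $R$ [3], and [4] compares selection with unlimited feedback. The paper [3] also gives exponentially decaying upper bounds on the average SNR loss, and approximate bounds on the error rate. Koyuncu and Jafarkhani [1] showed that a fixed codebook has full diversity only if it contains the SRS vectors. Related work treats multiuser networks [5] and variable-length feedback [6]. To our knowledge, the dependence of the optimal SER on $B$ has not been determined beyond the diversity order. Bounds on the average SNR do not determine it, because errors at high power come from rare channel states.

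Our contributions are as follows. Theorem 1 gives the exact exponent of the optimal SER in a large network, at every power and every feedback rate. Letting the power grow gives the optimal array gain. The theorem also covers relays that choose their gains as arbitrary functions of the feedback and their own first-hop magnitude, so it is the limit of AF relaying under the CSI assumptions of [1], [3]. Theorem 2 evaluates the formula at high and low rates.

Theorem 3 gives the sharp order of the loss for any fixed number of relays. Theorem 4 shows that finite codebooks must depend on the power to approach the full-CSI array gain. Theorem 5 shows that the diversity bound of [1] is always tight. It proves the conjecture of [1] on orthogonal multiple-relay selection, and identifies the precise form of the $1/P$ convergence rate conjectured there.

We reduce beamforming to lossy source coding under an exponential loss. Formulas of the type "rate-distortion function minus divergence" go back to Marton [10] and Arikan and Merhav [11]. Distortion weights unknown to the decoder were studied in [12], and symbol-by-symbol use of decoder side information in [13]. The main difficulty here is that the exponential moment is critical at high power, where a single relay with a weak second hop can matter as much as the quantization of all the others. We control such relays with a second, coarse codebook.

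Section II gives the model, and Section III the reduction to source coding. Sections IV and V treat large and finite networks, and Section VI treats diversity. Section VII gives numerical values, and Section VIII concludes. The longer proofs are in the appendices.

*Notation:* Logarithms are natural. $\mathrm Q$ is the Gaussian tail function, $\bar z$ is the conjugate of $z$, and $\mathbf e_r$ is the $r$th unit vector. $H$, $h$, $I$ and $\mathrm{KL}$ denote entropy, differential entropy, mutual information and relative entropy. The letter $C$ denotes a positive constant whose value may change from line to line.

## II. Network Model and Problem Statement

### A. System Model

We use the model of [1], [3]. The channel $f_r$ from the transmitter to relay $r$ and the channel $g_r$ from relay $r$ to the receiver are zero-mean complex Gaussian, and all channels are independent. There is no direct link, and all noises are $\mathcal{CN}(0,1)$. The transmitter and relay powers $P_0,\dots,P_R$ are fixed multiples of $P$. Put

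$$a_r=\sqrt{P_0}f_r,\qquad u_r=\sqrt{P_r}g_r,\qquad \alpha_r=|a_r|^2,\qquad v_r=\frac{u_r}{\sqrt{1+\alpha_r}}.$$

Define constants $\lambda_r,\mu_r$ by $\mathrm E\alpha_r=P/\lambda_r$ and $\mathrm E|u_r|^2=P/\mu_r$. We also write $\gamma_r=u_r\sqrt{\mu_r/P}\sim\mathcal{CN}(0,1)$ and $\beta_r=\gamma_r/\sqrt{1+\alpha_r}$.

### B. Feedback and Data Transmission Schemes

Relay $r$ multiplies its received signal by $x_r\sqrt{\rho_r}$, where $\rho_r=P_r/(1+\alpha_r)$. Its power constraint is $|x_r|\le1$. The received SNR is

$$\mathtt{SNR}(\mathbf x)=\frac{|\sum_r x_ra_rv_r|^2}{1+\sum_r|x_rv_r|^2}.\tag{1}$$

The receiver knows all channels and feeds back the index of the codeword with the largest SNR. Relay $r$ knows this index and $\alpha_r$.

**Definition 1.** A *standard codebook* is a set of vectors with $\|\mathbf x\|_\infty\le1$. In an *adaptive codebook*, the $r$th entry of each codeword may be any measurable function $x_r(\alpha_r)$ with $|x_r(\alpha_r)|\le1$.

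Adaptive codebooks thus cover every admissible relay normalization. Following [1], a standard codebook is an *i-codebook* if it is the same for all $P$, and a *d-codebook* if it may depend on $P$. The SRS codebook is $\{\mathbf e_1,\dots,\mathbf e_R\}$.

### C. Problem Statement

For binary signaling, a codebook $\mathcal C$ has

$$\mathtt{SER}_P(\mathcal C)=\mathrm E\,\mathrm Q\Big(\sqrt{2\max_{\mathbf x\in\mathcal C}\mathtt{SNR}(\mathbf x)}\Big).$$

Let $\mathtt{SER}_{\rm std}(P,N)$ and $\mathtt{SER}_{\rm ad}(P,N)$ be the infima over standard and adaptive codebooks with at most $N$ codewords. Let $\mathtt{SER}_{\rm CSI}(P)$ be the SER when all feasible vectors are available. Our goal is to compare these three quantities.

## III. Beamforming as Source Coding

Let $m_r=\min\{\alpha_r,|u_r|^2\}$ and $m=\max_rm_r$.

**Lemma 1.** For every feasible $\mathbf x$,

$$\mathtt{SNR}(\mathbf x)=\max_{c\in\mathbb C}\Big\{\sum_r\big(\alpha_r-|\bar a_r-cx_rv_r|^2\big)-|c|^2\Big\}.\tag{2}$$

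Moreover, $\mathtt{SNR}(\mathbf x)\le R^2m$ and $\mathtt{SNR}(\mathbf e_r)\ge m_r/2-1/4$.

*Proof.* The expression in braces equals $2\mathrm{Re}(c\sum_r x_ra_rv_r)-|c|^2(1+\sum_r|x_rv_r|^2)$. Completing the square gives (2). Each $|x_ra_rv_r|^2$, divided by the denominator of (1), is at most $m_r$. Finally,

$$\mathtt{SNR}(\mathbf e_r)=\frac{\alpha_r|u_r|^2}{1+\alpha_r+|u_r|^2}\ge\frac{m_r^2}{1+2m_r}\ge\frac{m_r}2-\frac14.\qquad\square$$

Each $m_r$ is exponential with mean $P/(\lambda_r+\mu_r)$, and $\mathrm Q(\sqrt{2t})\le e^{-t}$. Hence, for fixed $R$ and $P\ge1$, both SRS and full CSI have SER of order $P^{-R}$.

Define the distortion $d_r(z)=|\bar a_r-z\beta_r|^2$. If all $\mu_r$ equal $\mu$, then (2) becomes

$$\mathtt{SNR}(\mathbf x)=\max_{\xi\in\mathbb C}\Big\{\sum_r\big(\alpha_r-d_r(\xi x_r)\big)-\frac{\mu|\xi|^2}{P}\Big\}.\tag{3}$$

Thus a beamforming codebook is, up to a common scale $\xi$, a source code for the pairs $(a_r,\gamma_r)$.

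The next lemma measures what a five-point quantizer achieves for one relay, whose index we drop. Let $\mathcal A=\{0,\pm1,\pm j\}$, and put

$$\psi(\xi)=\max_{z\in\xi\mathcal A}(\alpha-d(z))\ge0,\qquad \xi^*=|a/\beta|,\qquad \omega=\min\{|\gamma|,1/|\gamma|\},$$

$$w(\alpha,\gamma)=\tfrac1{50}\sqrt{\alpha\omega}\;\mathbf 1\{\alpha\ge1\}.$$

Let $\chi$ be the probability measure on $(0,\infty)$ with density $\min\{\xi,1/\xi\}^{1/2}/(4\xi)$. Let $\mathfrak m$ be the product of the measure $d^2a/\pi$ and the $\mathcal{CN}(0,1)$ law of $\gamma$.

**Lemma 2.** (a) If $0<\xi\le\xi^*$, then $\psi(\xi)\ge0.4\,\xi|a\beta|$.

(b) For $0<\theta\le1$, we have $\theta\int_0^{\theta\xi^*}\psi(\xi/\theta)\,\chi(d\xi)\ge w(\theta\alpha,\gamma)$.

(c) $\int e^{-tw}\,d\mathfrak m<\infty$ for every $t>0$.

*Proof.* The best of the four phases gives $\psi(\xi)\ge\sqrt2\,\xi|a\beta|-\xi^2|\beta|^2$, which proves (a).

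For (b), we may assume $\theta\alpha\ge1$. Then $\alpha/|\gamma|\le\xi^*\le\sqrt2\,\alpha/|\gamma|$. On $[\theta\xi^*/2,\theta\xi^*]$ we therefore have $\min\{\xi,1/\xi\}\ge\omega/(2\theta\alpha)$, and $\psi(\xi/\theta)\ge0.2\alpha$ by (a). This interval has $\chi$-measure at least $\frac{\log2}4\sqrt{\omega/(2\theta\alpha)}$, and (b) follows.

For (c), the integral over $\alpha$ is at most $1+C/(t^2\omega)$, and $\mathrm E(1/\omega)<\infty$. $\square$

We will often use the change-of-measure inequality

$$\mathrm E_V\phi\le\mathrm{KL}(V\|\Pi)+\log\mathrm E_\Pi e^\phi.\tag{4}$$

## IV. The Optimal Tradeoff – Large Networks

In this section, $\lambda_r=1$ and $\mu_r=\mu$ for all $r$.

### A. The Coding Theorem

For $0<P\le\infty$, let $\sigma^2=P/(1+P)$, with $\sigma^2=1$ at $P=\infty$. Let $\Pi_P$ be the law of independent $a\sim\mathcal{CN}(0,\sigma^2)$ and $\gamma\sim\mathcal{CN}(0,1)$. For finite $P$, it is the channel law tilted by $e^{-\alpha}$:

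$$\mathrm E[e^{-\alpha}\phi(a,\gamma)]=(1+P)^{-1}\,\mathrm E_{\Pi_P}\phi.\tag{5}$$

Let $\mathcal V$ be the set of laws $V$ of $(a,\gamma)$ with $\mathrm{KL}(V\|\Pi_P)<\infty$. By (4), the variables $\alpha$, $|\gamma|^2$ and $|\log|\beta||$ are integrable under such laws. In particular, $\mathcal V$ does not depend on $P$.

Let the side information $S$ be a constant in the standard case, and let $S=\alpha$ in the adaptive case. Define

$$D(V,b)=\inf\Big\{\mathrm E\Big|\bar a-\frac{Z\gamma}{\sqrt{1+|a|^2}}\Big|^2:\ (a,\gamma)\sim V,\ I(Z;a,\gamma\mid S)\le b\Big\},$$

$$\Lambda(P,b)=\sup_{V\in\mathcal V}\big\{D(V,b)-\mathrm{KL}(V\|\Pi_P)\big\}.\tag{6}$$

The infimum is over test channels with complex output $Z$. We write $\Lambda_{\rm std}$ and $\Lambda_{\rm ad}$ when the two cases must be distinguished.

**Theorem 1.** Let $b>0$ and $P_{\min}>0$. For $\bullet\in\{\mathrm{std},\mathrm{ad}\}$, as $R\to\infty$,

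$$\frac1R\log\mathtt{SER}_\bullet(P,\lfloor e^{bR}\rfloor)=-\log(1+P)+\Lambda_\bullet(P,b)+o(1),$$

$$\frac1R\log\mathtt{SER}_{\rm CSI}(P)=-\log(1+P)+o(1).$$

Both error terms are uniform over $P\ge P_{\min}$.

The proof is in Appendix A. Uniformity allows us to let $P\to\infty$ before $R\to\infty$. Since the SER then scales as $P^{-R}$, the number $e^{\Lambda(\infty,b)}$ is the factor by which the power must increase to compensate for finite feedback.

The proof uses the following properties of (6).

**Lemma 3.** (a) If $0<\theta\le1$ and $b\ge\theta\log5$, then $D(V,b)\le\mathrm E_V[\alpha-w(\theta\alpha,\gamma)]$.

(b) For an absolute constant $C$,

$$0\le\Lambda_{\rm ad}\le\Lambda_{\rm std}\le\log\frac{C}{\sigma^2\min\{b,1\}}.$$

(c) $\Lambda$ is convex and nonincreasing in $b$, and continuous in $P\in(0,\infty]$.

*Proof.* Since $S$ is a function of the source, conditioning on it cannot increase the mutual information. This gives $\Lambda_{\rm ad}\le\Lambda_{\rm std}$, and $V=\Pi_P$ gives $\Lambda\ge0$.

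Consider the test channel that outputs the best point of $(\xi/\theta)\mathcal A$ with probability $\theta$, and zero otherwise. Its rate is at most $\theta\log5$, and its distortion is $\mathrm E_V[\alpha-\theta\psi(\xi/\theta)]$. Averaging over $\xi\sim\chi$ proves (a).

We have $e^\alpha\Pi_P\le\sigma^{-2}\mathfrak m$. So (a) and (4) give $\Lambda\le\log\big((\theta\sigma^2)^{-1}\int e^{-w}d\mathfrak m\big)$. Taking $\theta=\min\{1,b/\log5\}$ proves (b).

Each $D(V,\cdot)$ is convex and nonincreasing, so $\Lambda(P,\cdot)$ is too. Finally, $\Lambda+\log\sigma^2$ is a finite supremum of affine functions of $1/\sigma^2\in[1,\infty)$. It is therefore convex and lower semicontinuous on this interval, and hence continuous. $\square$

### B. High and Low Feedback Rates

As a benchmark, replace $\beta$ by $1$ in the distortion. Gaussian laws are then extremal in (6), which gives $-\log(1-\sigma^2e^{-b})\sim\sigma^2e^{-b}$. This is the exponent obtained by multiplying $P$ by the factor $1-e^{-b}$ of a co-located array [9].

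**Theorem 2.** For $0<P\le\infty$,

$$\lim_{b\to\infty}e^b\Lambda_{\rm ad}(P,b)=\sigma^2,\qquad\lim_{b\to\infty}e^b\Lambda_{\rm std}(P,b)=\sigma^2e^{\Delta}.$$

Here $\Delta=I\big(\alpha;\,\alpha(1+\alpha)/|\gamma|^2\big)$ under $\Pi_P$, and $0.5\le\Delta/\log2\le1.3$. For $0<b\le1$,

$$\frac1{eb}\le e^{\Lambda_{\rm ad}(\infty,b)}\le e^{\Lambda_{\rm std}(\infty,b)}\le\frac Cb.$$

The proof is in Appendix B. At high rates, distributed relays with the best gain laws need asymptotically no more feedback than co-located antennas. The standard normalization needs $\Delta$ more nats per relay. This is the information that the ideal gain $\bar a/\beta$ carries about $\alpha$, which the relay already knows.

## V. The Optimal Tradeoff – Finite Networks

From now on, $R\ge2$ is fixed and the $\lambda_r,\mu_r$ are arbitrary. Constants may depend on these parameters.

### A. D-Codebooks

**Theorem 3.** There are constants $C_1,C_2>0$ such that, for all $P\ge1$ and $N\ge R$,

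$$C_1N^{-\frac1{R-1}}\le\frac{\mathtt{SER}_{\rm ad}(P,N)}{\mathtt{SER}_{\rm CSI}(P)}-1\le\frac{\mathtt{SER}_{\rm std}(P,N)}{\mathtt{SER}_{\rm CSI}(P)}-1\le C_2N^{-\frac1{R-1}}.$$

The proof is in Appendix C. A relative SER loss of $\epsilon$ therefore requires $(R-1)\log_2(1/\epsilon)+O(1)$ bits, at every $P\ge1$. The codebook that achieves this is explicit. Its amplitudes cluster at two scales, $1$ and $P^{-1/2}$.

### B. I-Codebooks

A finite i-codebook cannot follow the second scale. For $G\subset\{1,\dots,R\}$, let

$$A_G=\frac{\Gamma(R+\frac12)}{2\sqrt\pi\,R!\,(2|G|-1)!!}\prod_{r\in G}\mu_r\prod_{r\notin G}\lambda_r,\qquad(-1)!!=1.$$

**Theorem 4.** With the infimum taken over i-codebooks of all finite sizes,

$$\lim_{P\to\infty}P^R\,\mathtt{SER}_{\rm CSI}(P)=\sum_GA_G,\qquad\inf_{\mathcal C}\liminf_{P\to\infty}P^R\,\mathtt{SER}_P(\mathcal C)=\sum_G\binom R{|G|}A_G.$$

*Proof.* Split the channel space according to $G=\{r:|u_r|^2<\alpha_r\}$. Call $u_r$ ($r\in G$) and $a_r$ ($r\notin G$) the weak variables. Keep them fixed, and divide the other variables by $\sqrt P$.

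As $P\to\infty$, the indicator of the region tends to one. Also, $P^R$ times the density of the weak variables increases to $\pi^{-R}\prod_G\mu_r\prod_{G^c}\lambda_r$. When the SRS vectors are available, Lemma 1 gives the integrable bound $Ce^{-m/2}$, so dominated convergence applies.

Put $X=\sum_{r\notin G}\alpha_r$ and $U=\sum_{r\in G}|u_r|$. The Cauchy–Schwarz inequality gives $\mathtt{SNR}\le X+U^2$. Full CSI attains this value in the limit. To see this, take unit-modulus phase-aligned entries on $G$, and $x_r=\bar a_r/(cv_r)$ off $G$. Use $c=U$ in (2), or an arbitrarily small $c>0$ if $G$ is empty. These entries are feasible for large $P$.

Now fix $\mathbf x$. If it has a nonzero entry off $G$, its SNR tends to

$$\frac{|\sum_{r\notin G}x_ra_r\beta_r/\sqrt{\mu_r}|^2}{\sum_{r\notin G}|x_r\beta_r|^2/\mu_r}\le X.$$

Otherwise, its SNR tends to $|\sum_Gx_ru_ra_r/|a_r||^2\le U^2$. A finite i-codebook therefore has limiting SNR at most $\max\{X,U^2\}$, and Fatou's lemma gives a lower bound on its SER. This bound is approached by increasing finite codebooks that contain SRS and exhaust the feasible vectors with rational real and imaginary parts.

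It remains to integrate. Let $k=|G|$, and use Lebesgue measure in the squared moduli of the weak variables. The sets $\{X\le t\}$ and $\{U^2\le t\}$ have measures $t^{R-k}/(R-k)!$ and $2^kt^k/(2k)!$ in their respective variables. A beta integral shows that $\{X+U^2\le t\}$ has measure $t^R/(R!\,(2k-1)!!)$. The measure of $\{\max\{X,U^2\}\le t\}$ is $\binom Rk$ times larger. Finally, $\int_0^\infty\mathrm Q(\sqrt{2t})\,d(t^R)=\Gamma(R+\frac12)/(2\sqrt\pi)$. $\square$

## VI. The Sufficiency of Relay Selection

In this section, codebooks are compact and standard. We normalize codewords to $\|\mathbf x\|_\infty=1$, which cannot decrease (1). Let $\tau(\mathcal C)$ be the smallest size of a set of relays that meets the support of every codeword. The diversity of an i-codebook is at most $\tau(\mathcal C)$ [1]. For a d-codebook $\mathcal D_P$, define its leakage as

$$\delta_P=\max_r\min_{\mathbf x\in\mathcal D_P}\max_{q\ne r}|x_q|^2.$$

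**Theorem 5.** Let $P\ge2$.

(a) For every i-codebook $\mathcal C$, with $\tau=\tau(\mathcal C)$ and $C$ depending on $\mathcal C$,

$$C^{-1}P^{-\tau}\le\mathtt{SER}_P(\mathcal C)\le C(\log P)^{3\tau}P^{-\tau}.$$

(b) For every d-codebook,

$$C^{-1}(1+P\delta_P)\le P^R\,\mathtt{SER}_P(\mathcal D_P)\le C(1+P\delta_P)^R.$$

The proof is in Appendix D. Codewords with disjoint supports have $\tau=|\mathcal C|$, so (a) proves Conjecture 1 of [1]. By (b), the SER is $O(P^{-R})$ if and only if $\delta_P=O(1/P)$. The diversity is $R$ if and only if $\delta_P\le P^{-1+o(1)}$. This settles the rate conjectured in [1], where the necessary condition $\delta_P=O(1/\log P)$ was obtained.

The standard normalization is essential in Theorem 5. The last sentence of [1, Lemma 1] extends the diversity bound to all smaller normalizations, but that extension does not hold.

**Example 1.** Replace $\rho_r$ by $\min\{\rho_r,1\}$. Let the codewords be the rows of an invertible matrix with no zero entry, so that $\tau=1$. Let $L$ be a large multiple of $\log P$. Outside an event of probability $O(P^{-R})$, all $\alpha_r\le PL$ and all $|g_r|^2\le L$. The normalization is then at least $1/(CL)$, and the noise power is at most $CL$. By invertibility, the best SNR is at least $\max_r\alpha_r|g_r|^2/(CL^2)$. It is below $L$ with probability $P^{-R+o(1)}$, so the diversity is $R$. $\square$

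## VII. Numerical Results

The table evaluates Theorem 4 for $\lambda_r=\mu_r=1$. Each entry is the limiting SER ratio to full CSI, followed by the equivalent power loss. The SRS column follows from the same integration with limiting SNR $m$. No simulation is involved.

| $R$ | SRS | Infimum over finite i-codebooks |
|---|---|---|
| 2 | $12/5$ (1.90 dB) | $8/5$ (1.02 dB) |
| 3 | $180/19$ (3.26 dB) | $49/19$ (1.37 dB) |
| 4 | $10080/191$ (4.31 dB) | $1579/382$ (1.54 dB) |

With two relays, more than half of the gap in decibels between selection and full CSI remains for every finite i-codebook. By Theorem 3, d-codebooks close this gap at the rate $2^{-B}$.

## VIII. Conclusions

The optimal SER exponent of a large AF network with limited feedback is given by the rate-distortion formula (6). In a finite network, the optimal loss has order $2^{-B/(R-1)}$, and attaining it requires power-dependent codebooks. We have not found a closed form for $\Lambda$ at intermediate rates, or the best constants in Theorem 3.

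## Appendix A: Proof of Theorem 1

### A. Converse

By compactness and Lemma 3(c), it suffices to treat sequences $P_R\to P\in[P_{\min},\infty]$. Take any codebooks with at most $e^{bR}$ codewords, and fix $V\in\mathcal V$. Given $S_1,\dots,S_R$, each codebook is a fixed list of vectors. Put

$$d_{\min}=\min_{\mathbf x,\,\xi\in\mathbb C}\sum_rd_r(\xi x_r).$$

For this minimum, we may rescale each vector to have $\|\mathbf x\|_\infty=1$, replacing any zero vector by $\mathbf e_1$.

By (3), the SNR is at most $\|\mathbf a\|^2-d_{\min}$. Using $\mathrm Q(\sqrt{2t})\ge e^{-t}/(4+4\sqrt t)$, then (5) and (4), we get

$$\log\mathtt{SER}+R\log(1+P_R)\ge\mathrm E_{V^R}\,d_{\min}-R\,\mathrm{KL}(V\|\Pi_{P_R})-O(\log R).\tag{7}$$

All expectations below are under $V^R$.

The minimizing $\xi$ is a projection coefficient, so $|\xi|\le\|\mathbf a\|/\min_r|\beta_r|$. The expected maximum of $R$ independent copies of an integrable variable is $o(R)$. Hence $\mathrm E\log(2+R|\xi|)=o(R)$.

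Round $\xi$ to the nearest $\hat\xi\in R^{-1}(\mathbb Z+j\mathbb Z)$. By orthogonality, the distortion increases by at most $\|\boldsymbol\gamma\|^2/R^2$. Comparing with probabilities proportional to $(1+|k|)^{-3}$ on $\mathbb Z+j\mathbb Z$ shows that $H(\hat\xi)=o(R)$.

Thus $\mathbf Z=\hat\xi\mathbf x$ satisfies $H(\mathbf Z\mid S_1,\dots,S_R)\le bR+o(R)$. The source pairs are independent, so the chain rule gives

$$\sum_rI(Z_r;a_r,\gamma_r\mid S_r)\le bR+o(R).$$

By convexity and continuity of $D(V,\cdot)$, we obtain $\mathrm E\,d_{\min}\ge RD(V,b)-o(R)$. Substituting in (7) and taking the supremum over $V$ proves the converse.

### B. A Block Selection Codebook

All estimates from here on are uniform in $P\ge P_{\min}$.

Split the relays into $K=\lceil4/b\rceil$ blocks of size at most $\lceil R/K\rceil$. Let $\mathcal C_1$ consist of the vectors in $\mathcal A^R$ that are supported in one block. For large $R$, it has at most $e^{bR}/3$ elements. Let $\mathtt{SNR}_1$ be its best SNR. The best block is at least as good as the average block, so (3) gives

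$$\mathtt{SNR}_1\ge\frac1K\sum_r\psi_r(\xi)-\frac{\mu\xi^2}P\qquad\text{for every }\xi>0.$$

Let $L\ge1$ and $\xi_1=L\sqrt{P/\mu}$. Average this inequality over a random $\xi$ that equals $\xi_1$ with probability $1/2$, and otherwise equals $\min\{\xi',\xi_1\}$ with $\xi'\sim\chi$.

If $\xi_r^*\le\xi_1$, Lemma 2(b) shows that $\psi_r$ has mean at least $w(\alpha_r,\gamma_r)/2$. If $\xi_r^*>\xi_1$ and $\alpha_r\ge1$, Lemma 2(a) shows that its mean is at least $L|u_r|/8$. Therefore

$$\mathtt{SNR}_1\ge\sum_rW_r-L^2,\qquad W_r=\frac1K\min\Big\{\frac{w(\alpha_r,\gamma_r)}2,\frac{L|u_r|}8\Big\}.\tag{8}$$

The law of $(a,\gamma)$ is at most $\mathfrak m/P$, and $\mathrm Ee^{-s|u|}\le2\mu/(Ps^2)$. So, for any $t>0$ and any measurable set $\mathcal B$,

$$\mathrm E[e^{-tW};(a,\gamma)\in\mathcal B]\le\frac1P\Big(\int_{\mathcal B}e^{-tw/(2K)}d\mathfrak m+\frac{128\mu K^2}{t^2L^2}\Big).\tag{9}$$

In particular, $\mathrm Ee^{-tW}\le C_t/(1+P)$, where $C_t\ge1$ does not depend on $L$. Let $M=1+2\log C_{1/2}$. Applying (8) with $L=1$ gives

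$$\mathrm E[e^{-\mathtt{SNR}_1};\mathtt{SNR}_1>MR]\le e^{-MR/2}\,\mathrm Ee^{-\mathtt{SNR}_1/2}\le e^{1/2}(1+P)^{-R}.\tag{10}$$

Now fix $\epsilon\in(0,1/2)$ so small that $b'=b-H_2(\epsilon)-2\epsilon\ge b/2$, where $H_2$ is the binary entropy. Put $t=\epsilon/M$, and choose $\delta\in(0,\epsilon)$ with $2C_t\delta^\epsilon\le1$. Let

$$\mathcal K=\{\alpha\le T,\ 1/T\le|\gamma|\le T\}.$$

By (9) and Lemma 2(c), we can fix $L$ and $T$ so large that

$$\mathrm E[e^{-tW};(a,\gamma)\notin\mathcal K]\le\frac\delta{1+P}.\tag{11}$$

### C. A Covering Codebook

We use the type covering lemma [15, Lemma 9.1] in the following form. Fix finite source and reproduction alphabets, a distortion measure, and $\epsilon>0$. For all large $n$, every type $q$, and every test channel of rate at most $b'$ under $q$, there is a set of at most $e^{n(b'+\epsilon)}$ reproduction words that covers every sequence of type $q$. The per-letter distortion is at most that of the test channel plus $\epsilon$.

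Let $z_{\max}$ be the maximum of $|a/\beta|$ on $\mathcal K$. For sources in $\mathcal K$, projecting a reproduction onto the disk $|z|\le z_{\max}$ does not increase its distortion. Choose a finite grid in this disk.

Partition $\mathcal K$ into finitely many cells of positive measure. Each cell $k$ is the product of an interval $i$, from a fixed partition of the range of $\alpha$, and a set of values of $(\arg a,\gamma)$. By uniform continuity, we may assume that rounding $z$ to the grid and moving $(a,\gamma)$ to a fixed point of its cell changes $d$ by at most $\epsilon$.

For a type $q$ on the cells, let $V_q=\sum_kq_k\Pi_P(\cdot\mid k)$. We claim that the discretized source has a test channel with rate at most $b'$ and distortion at most $D(V_q,b')+\epsilon$. In the standard case, the reproduction letters are grid points, and the claim follows from data processing.

In the adaptive case, the reproduction letters are functions from the intervals to the grid, evaluated at the interval containing $\alpha$. Take a test channel for $V_q$ with $I(Z;a,\gamma\mid\alpha)\le b'$, and project and round its output. Under $V_q$, the variables $\alpha$ and $k$ are independent given $i$. Hence

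$$I(Z;k\mid i)\le I(Z,\alpha;k\mid i)=I(Z;k\mid\alpha)\le b'.$$

Given $k$, form a random function $F$ as follows. Draw its value at the interval $i$ of $k$ from the law of $Z$ given $k$. Draw its value at each other interval $i'$ independently from the law of $Z$ given $i'$. Using the product of the laws of $Z$ given the intervals as a reference measure shows that $I(F;k)\le I(Z;k\mid i)$. The distortion is unchanged, which proves the claim.

For each set $J$ of at most $\epsilon R$ relays, and each type of length $n=R-|J|$, take a covering of the other $n$ relays for the best discretized test channel of rate at most $b'$. Put zeros on $J$, and divide all entries by $z_{\max}$. Adaptive entries are set to zero for $\alpha>T$.

Let $\mathcal C_2$ be the union of these coverings. Its size is at most $e^{R(H_2(\epsilon)+b'+\epsilon)+O(\log R)}$, which is at most $e^{bR}/3$ for large $R$. We use the codebook $\mathcal C_1\cup\mathcal C_2$, and write $\mathtt{SNR}$ for its best SNR.

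### D. The Error Probability

Let $J$ now be the set of relays whose channels lie outside $\mathcal K$. On the event $\mathtt{SNR}_1\le MR$, inequality (8) gives

$$1\le\exp\Big(\epsilon R+tL^2-t\sum_rW_r\Big).\tag{12}$$

We multiply $e^{-\mathtt{SNR}}$ by the right side and sum over the possible sets $J$.

Suppose first that $|J|>\epsilon R$. Use $e^{-\mathtt{SNR}}\le1$, then (11) on $J$ and the bound $C_t/(1+P)$ off $J$. These sets contribute at most

$$e^{\epsilon R+tL^2}(2C_t\delta^\epsilon)^R(1+P)^{-R}\le e^{\epsilon R+tL^2}(1+P)^{-R}.$$

Suppose next that $|J|\le\epsilon R$, and that the other $n$ relays have type $q$. Taking $\xi=z_{\max}$ in (3) gives

$$\mathtt{SNR}\ge\sum_{r\notin J}\alpha_r-n\big(D(V_q,b')+3\epsilon\big)-\mu z_{\max}^2/P_{\min}.$$

Under $\Pi_P^n$, this type has probability at most

$$\exp\Big(-n\sum_kq_k\log\frac{q_k}{\Pi_P(k)}\Big)=e^{-n\,\mathrm{KL}(V_q\|\Pi_P)}.$$

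Discard the factors $e^{-tW_r}\le1$ off $J$. Apply (5) off $J$ and (11) on $J$, and sum over the polynomially many types. The contribution of $J$ is at most

$$\delta^{|J|}(1+P)^{-R}\exp\big(R(\Lambda(P,b')+4\epsilon)+O(\log R)\big).$$

The sum of $\delta^{|J|}$ over all $J$ is at most $e^{\epsilon R}$. Adding (10), we conclude that

$$\mathtt{SER}\le\mathrm Ee^{-\mathtt{SNR}}\le(1+P)^{-R}\exp\big(R(\Lambda(P,b')+5\epsilon)+O(\log R)\big).$$

By Lemma 3(b) and convexity, $\Lambda(P,b')-\Lambda(P,b)\le C(b-b')$ uniformly in $P\ge P_{\min}$. Letting $\epsilon\to0$ proves achievability.

For full CSI, the bound $\mathtt{SNR}\le\|\mathbf a\|^2$ and (5) give $\mathtt{SER}_{\rm CSI}\ge(1+P)^{-R}/(4+4\sqrt R)$. For the matching upper bound, let $b\to\infty$ in the result just proved. By Theorem 2, whose proof does not use Theorem 1, $\Lambda(P,b)$ decreases to zero. Dini's theorem makes this convergence uniform on $[P_{\min},\infty]$. $\square$

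## Appendix B: Proof of Theorem 2

Write $\Pi=\Pi_P$, $A=\alpha(1+\alpha)$ and $z^*=\bar a/\beta$. Under $\Pi$, the density of $z^*$ given $\alpha$ is

$$p(z\mid\alpha)=\frac{A}{\pi|z|^4}e^{-A/|z|^2}.$$

This density and its average $p(z)$ are continuous for $z\ne0$. The phase of $z^*$ is independent of $(\alpha,|z^*|)$, so $\Delta=I(z^*;\alpha)$. Put $\kappa=\sigma^2$ in the adaptive case and $\kappa=\sigma^2e^\Delta$ in the standard case. Let

$$U=\log\alpha-\log|\gamma|^2+|\gamma|^2,\qquad\text{so that}\qquad\mathrm E_\Pi U=1+\log\sigma^2.$$

### A. The High-Rate Upper Bound

Let $b\ge\log5$. It suffices to consider laws $V$ with $D(V,b)\ge\mathrm{KL}(V\|\Pi)$. Let $\Pi'$ be the probability measure proportional to $e^{\alpha-w}\Pi$. Lemma 3(a) with $\theta=1$ shows that $\mathrm{KL}(V\|\Pi')\le\log\int e^{\alpha-w}d\Pi<\infty$.

Put $\Psi=1+\log(1+\alpha)+|\log|\gamma||$. Integrating first over $\alpha$ gives $\mathrm E_{\Pi'}e^{\Psi/4}\le C\,\mathrm E\,\omega^{-3/2}<\infty$. Hence, by (4), $\mathrm E_V\Psi\le C$ uniformly over these $V$ and $b$.

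For $0<D\le1$, use the test channel $Z=z^*+\sqrt D\,\zeta/|\beta|$, where $\zeta\sim\mathcal{CN}(0,1)$ is independent of the source. Its distortion is $D$. Fix $\eta\in(0,1)$, and take the reference density

$$\nu(z\mid S)=(1-\eta)\,p(z\mid S)+\frac{\eta}{\pi(1+|z|^2)^2}.$$

Then

$$I(Z;a,\gamma\mid S)\le\mathrm E_V\ell_D-\log D,\qquad\ell_D=-\mathrm E_\zeta\log\nu(Z\mid S)+\log\frac{|\beta|^2}{\pi e}.\tag{13}$$

The second term of $\nu$ gives $\ell_D\le C\Psi$. Thus (13) yields $D(V,b)\le Ce^{-b}$ for large $b$. It follows that $\mathrm{KL}(V\|\Pi)\le Ce^{-b}$.

Now let $D=\kappa'e^{-b}$, where $\kappa'>\kappa/(1-\eta)$. For small $t>0$, inequality (4) gives

$$\mathrm E_V\ell_D\le t^{-1}\big(Ce^{-b}+\log\mathrm E_\Pi e^{t\ell_D}\big).$$

By the reverse Fatou lemma, applied first to $\zeta$ and then to $\Pi$, the upper limit of the right side as $b\to\infty$ is at most $t^{-1}\log\mathrm E_\Pi e^{t\ell_0}$. As $t\downarrow0$, this tends to $\mathrm E_\Pi\ell_0$.

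A direct calculation gives $-\log p(z^*\mid\alpha)+\log(|\beta|^2/(\pi e))=U-1$. Replacing $p(z^*\mid\alpha)$ by $p(z^*)$ adds $\Delta$ to the mean. Hence $\mathrm E_\Pi\ell_0\le\log(\kappa/(1-\eta))<\log\kappa'$.

For large $b$, the rate in (13) is therefore at most $b$ for all the laws under consideration. Thus $\Lambda\le\kappa'e^{-b}$, and $\limsup e^b\Lambda\le\kappa$.

### B. The High-Rate Lower Bound

We have $\Lambda\ge D(\Pi,b)$. Take a test channel for $\Pi$ with rate at most $b$ and distortion at most $D=D(\Pi,b)+e^{-2b}$. By the upper bound, $D\to0$.

Let $y=1/z^*$, so that $d(Z)=\alpha|1-Zy|^2$. Given $\alpha$, the density of $y$ is $\varphi(y)=Ae^{-A|y|^2}/\pi$. For $\eta\in(0,1)$, the function

$$k(y\mid Z,\alpha)=(1-\eta)\frac{\alpha|Z|^2}{\pi D}e^{-\alpha|1-Zy|^2/D}+\eta\,\varphi(y)$$

has integral at most one in $y$. Hence $I(Z;y\mid\alpha)\ge\mathrm E\log(k/\varphi)$.

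On the event $|1-Zy|\le\eta$,

$$\log(k/\varphi)\ge3\log(1-\eta)-\log D+U-d(Z)/D.$$

Off this event, $\log(k/\varphi)\ge\log\eta$. The complement has probability at most

$$\Pr(\alpha\le\sqrt D)+\Pr(d(Z)>\eta^2\sqrt D)=O(\sqrt D).$$

Since $\eta$ is arbitrary, $I(Z;y\mid\alpha)\ge\log(\sigma^2/D)-o(1)$. This proves the adaptive case.

In the standard case, $b\ge I(Z;\alpha)+I(Z;y\mid\alpha)$. The same probability estimate shows that $Z-z^*\to0$ in probability. Lower semicontinuity of mutual information, used as in [14], gives $\liminf I(Z;\alpha)\ge\Delta$. In both cases, $D\ge(\kappa-o(1))e^{-b}$.

### C. Bounds on $\Delta$ and the Low-Rate Bound

We have $\Delta=h(\log A-\log|\gamma|^2)-h(\log|\gamma|^2)$. The logarithm of an exponential variable has variance $\pi^2/6$ and entropy $1+\gamma_E$, where $\gamma_E$ is Euler's constant.

As a function of $\log\alpha$, the variable $\log A$ has derivative in $[1,2]$. Its entropy is therefore at least $1+\gamma_E$, and its variance is at most $4\pi^2/6$. The entropy power inequality and the Gaussian entropy bound give

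$$\tfrac12\log2\le\Delta\le\tfrac12\log\big(2\pi e\cdot\tfrac{5\pi^2}6\big)-1-\gamma_E<1.3\log2.$$

The low-rate upper bound is Lemma 3(b). For the lower bound, let $V$ make $a$ uniform on the disk $\alpha\le1/b$, with $\gamma\sim\mathcal{CN}(0,1)$ independent of $a$. Then $\mathrm{KL}(V\|\Pi_\infty)=\mathrm E_V\alpha+\log b$.

For fixed $z$, averaging over the phase of $a$ gives

$$\mathrm E\big[e^{b(\alpha-d(z))}\mid\alpha,\gamma\big]\le e^{(b^2\alpha-b)|z\beta|^2}\le1.$$

By (4), every test channel satisfies $b\,\mathrm E(\alpha-d(Z))\le I(Z;a,\gamma\mid\alpha)$. Hence $D(V,b)\ge\mathrm E_V\alpha-1$, and $\Lambda_{\rm ad}(\infty,b)\ge-1-\log b$. $\square$

## Appendix C: Proof of Theorem 3

Let $t$ be the full-CSI SNR, and let $t'$ be the best SNR in the codebook. The excess error probability in a given channel state is

$$\mathrm Q(\sqrt{2t'})-\mathrm Q(\sqrt{2t})=\frac1{\sqrt\pi}\int_{\sqrt{t'}}^{\sqrt t}e^{-y^2}dy.\tag{14}$$

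Since $\mathtt{SER}_{\rm CSI}$ has order $P^{-R}$, we must compare the mean of (14) with $P^{-R}N^{-1/(R-1)}$.

### A. The Upper Bound

Let $(\mathbf x^*,c)$ maximize (2) over all feasible vectors, with the common phase chosen so that $c>0$. Maximizing over each entry recovers the structure found in [2]:

$$x_r^*a_rv_r>0,\qquad|x_r^*|=\min\Big\{1,\frac{|a_r|}{c|v_r|}\Big\}.$$

The set $\mathcal I=\{r:|x^*_r|=1\}$ is nonempty, since scaling up increases (1). Maximizing over $c$ gives

$$t=c\sum_r|x_r^*a_rv_r|,\qquad c=\frac{\sum_{r\in\mathcal I}|a_rv_r|}{1+\sum_{r\in\mathcal I}|v_r|^2}.\tag{15}$$

Replace $x_r^*$ by $x_r^*(1+\epsilon_r)$, with $|1+\epsilon_r|=1$ for $r\in\mathcal I$. For the same $c$, the $r$th term of (2) decreases by exactly $c|x_r^*a_rv_r||\epsilon_r|^2$. By (15), the new SNR is at least

$$t\big(1-\max_r|\epsilon_r|^2\big).\tag{16}$$

We next locate the amplitudes. Let $M_r=\max\{\alpha_r,|u_r|^2\}$ and

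$$L=1+\sum_r\big(|\log m_r|+|\log(M_r/P)|\big).$$

Write $X\approx Y$ if $|\log(X/Y)|\le CL$. There are two kinds of relays:

- If $\alpha_r\le|u_r|^2$, then $|a_r|\approx1$ and $|v_r|\approx P^{1/2}$.
- If $\alpha_r>|u_r|^2$, then $|a_r|\approx P^{1/2}$ and $|v_r|\approx P^{-1/2}$.

By (15), $c\approx P^{-1/2}$ if $\mathcal I$ contains a relay of the first kind, and $c\approx1$ otherwise. Thus every $|x_r^*|$ is $\approx1$ or $\approx P^{-1/2}$.

For an integer $n\ge1$, take the amplitude set

$$\big\{\min\{1,e^y\},\ \min\{1,P^{-1/2}e^y\}:\ y=\tan(k/n),\ k\in\mathbb Z,\ |k|<\pi n/2\big\}.$$

Our codebook contains SRS. It also contains every vector with one entry equal to $1$, all amplitudes in this set, and all phases multiples of $2\pi/n$. Its size is at most $Cn^{2R-2}$.

Rotate $\mathbf x^*$ so that one entry in $\mathcal I$ equals $1$, and round the others. Entries in $\mathcal I$ keep modulus one. Every real $y$ is within $(1+y^2)/n$ of a grid point $\tan(k/n)$. So each log-amplitude and each phase changes by at most $CL^2/n$.

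By (16), $1-t'/t\le CL^4/n^2$. This bound is trivial when $L^2>n$. Lemma 1 gives $t'\ge m/2-1/4$ and $t\le R^2m$. Hence (14) is at most

$$Cn^{-2}L^4\sqrt m\,e^{-m/2}.$$

The density of $(m_r,M_r)$ is at most $CP^{-2}e^{-M_r/(CP)}$, so the mean of this bound is at most $Cn^{-2}P^{-R}$. Choose $n$ of order $N^{1/(2R-2)}$. For bounded $N\ge R$, use SRS alone.

### B. The Lower Bound

Let $T$ be a large constant. Consider the event on which all $\alpha_r\in[1,2]$, $|\gamma_1|\in[1,2]$, and $|\gamma_r|\in[T,2T]$ for $r\ge2$. Its probability is at least $P^{-R}/C$. Put

$$c_0=\frac{\bar a_1\bar v_1}{1+|v_1|^2},\qquad s=\frac{\alpha_1|v_1|^2}{1+|v_1|^2},\qquad t_0=s+\sum_{r\ge2}\alpha_r.$$

Since $P\ge1$, we have $s\ge1/(1+3\mu_1)$. For large $T$, the vector with $x_1=1$ and $x_r=\bar a_r/(c_0v_r)$ for $r\ge2$ is feasible. By (2), $t\ge t_0$.

Take any feasible $\mathbf x$, with maximizer $c$ in (2). Using $|c|\ge|cx_1|$ and completing the square gives

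$$t_0-\mathtt{SNR}(\mathbf x)\ge s\Big|\frac{cx_1}{c_0}-1\Big|^2+\sum_{r\ge2}|\bar a_r-cx_rv_r|^2.$$

If the left side is at most $\epsilon^2$, with $\epsilon$ small, then

$$v_r=\frac{\bar a_rx_1}{c_0x_r}\,(1+O(\epsilon)),\qquad r\ge2.$$

Condition on $\mathbf a$ and $\gamma_1$. This fixes $c_0$ and every codeword, including adaptive ones. For each codeword, the last display confines each of $\gamma_2,\dots,\gamma_R$ to a fixed disk of radius $O(\epsilon)$. The conditional probability that some codeword comes within $\epsilon^2$ of $t_0$ is therefore at most $CN\epsilon^{2R-2}$.

Choose $\epsilon^2$ to be a small multiple of $N^{-1/(R-1)}$, so that this probability is at most $1/2$. On the rest of the event, $t-t'\ge\epsilon^2$ and $t\le2R$. Thus (14) is at least $\epsilon^2/C$ there, which proves the bound. $\square$

## Appendix D: Proof of Theorem 5

### A. Proof of (a)

Let a set of $\tau$ relays meet every support. By compactness, every codeword has an entry in this set whose modulus is bounded away from zero. Suppose that $\alpha_r\le1$ on this set and that all $|\gamma_r|\in[1,2]$. Then the numerator of (1) is $O(P)$ and its denominator is at least $P/C$. This event has probability at least $P^{-\tau}/C$, which gives the lower bound of [1].

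For the upper bound, fix for each set of fewer than $\tau$ relays a codeword that vanishes on it. Condition on $\mathbf a$, and order the gains as $\alpha_{(1)}\le\dots\le\alpha_{(R)}$.

For $k=\tau-1,\dots,0$ in turn, select the fixed codeword $\mathbf x^k$ that vanishes on the $k$ weakest relays and on $r_{k+1},\dots,r_{\tau-1}$. Then choose $r_k$ in its support. The indices $r_k$ are distinct, and $\alpha_{r_k}\ge\alpha_{(k+1)}$.

Let $L$ be a large multiple of $\log P$. At a cost of $O(P^{-R})$ in SER, we may assume that all $\alpha_r,|u_r|^2\le PL$ and that every codeword has SNR at most $L$. These conditions imply

$$\Big|\sum_r\frac{x_r^ka_ru_r}{\sqrt{1+\alpha_r}}\Big|^2\le\frac{CPL^2}{1+\alpha_{(k+1)}},\qquad k=0,\dots,\tau-1.$$

Reveal the other second-hop channels first, and then $u_{r_0},u_{r_1},\dots$ in order. The $k$th inequality is decided when $u_{r_k}$ is revealed. Its conditional probability is at most $\min\{1,CL^2/\alpha_{(k+1)}\}$.

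Bound the product of these probabilities by the sum of the corresponding products over all sets of $\tau$ relays. Since $\mathrm E\min\{1,CL^2/\alpha_r\}\le C(\log P)^3/P$, the upper bound follows.

### B. Proof of (b)

Let $r$ attain the maximum defining $\delta_P$. Suppose that $|u_r|^2\le P\delta_P$, and that $\alpha_q\le1$ and $|\gamma_q|\in[1,2]$ for all $q\ne r$. This event has probability at least $\delta_PP^{1-R}/C$.

Every codeword has $\ell=\max_{q\ne r}|x_q|^2\ge\delta_P$. On this event, the numerator of (1) is $O(P\ell)$ and its denominator is at least $P\ell/C$. Hence the SER is at least $\delta_PP^{1-R}/C$. It is also at least $\mathtt{SER}_{\rm CSI}\ge P^{-R}/C$, which proves the lower bound.

The upper bound is trivial if $\delta_P=1$. Otherwise, for each $r$, some codeword has $|x_r|=1$ and $|x_q|^2\le\delta_P$ for $q\ne r$. Put $Y=\delta_P\sum_q|u_q|^2$. The entries $q\ne r$ contribute at most $\sqrt{RY}$ to the signal amplitude and at most $Y$ to the noise power. This codeword therefore has SNR at least $\mathtt{SNR}(\mathbf e_r)/(2+2Y)-R$. By Lemma 1,

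$$\mathtt{SER}_P(\mathcal D_P)\le C\,\mathrm E\,e^{-m/(4+4Y)}.$$

On the event $k-1\le\|\boldsymbol\gamma\|^2<k$, we have $1+Y\le Ck(1+P\delta_P)$. Bound the indicator of this event by $e^{(\|\boldsymbol\gamma\|^2-k+1)/2}$. The factor $e^{\|\boldsymbol\gamma\|^2/2}$ doubles the second-hop variances and multiplies the expectation by $2^R$. For any fixed variances, $\mathrm Ee^{-m/s}\le(Cs/P)^R$. Hence

$$\mathtt{SER}_P(\mathcal D_P)\le C\sum_{k\ge1}e^{-k/2}\Big(\frac{k(1+P\delta_P)}P\Big)^R\le C\Big(\frac{1+P\delta_P}P\Big)^R.\qquad\square$$
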